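\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\maj}{maj}

\begin{document}
\title[Large hyperedges in the hypergraph entropy cone]
{The hypergraph entropy cone needs exponentially large hyperedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum cuts of a weighted hypergraph with $n+1$ terminals model the
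entropies of a quantum state with $n$ parties and a purifier. Bao, Cheng,
Hern\'andez-Cuenca and Su suggested that hyperedges with at most $n+1$ vertices
should suffice to produce all entropy vectors of this kind. We show that this
is false for every $n\geq 19$, and that the size required is of exact order
$2^n/\sqrt n$. The lower bound allows any number of auxiliary vertices and
arbitrary real weights. Its proof uses cases of equality in submodularity to
force a single hyperedge to meet exponentially many disjoint sets of vertices.
\end{abstract}
\maketitle

\section{Representing entropies by cuts in hypergraphs}\label{intro}

The entropies of static holographic quantum states are described by minimum
cuts in graphs \cite{BNOSSW}. To reach a larger class of states, Bao, Cheng,
Hern\'andez-Cuenca and Su \cite{BCHS} replaced graphs by hypergraphs. This
introduces a new parameter, and with it the following question.

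\begin{question}\label{Q}
How large must the hyperedges be, in order to represent all $n$-party entropy
vectors that come from hypergraphs?
\end{question}

Let $Q$ be a finite set of \emph{parties} and let $o\notin Q$ be the
\emph{purifier}. The elements of $Q\cup\{o\}$ are called \emph{terminals}. A
\emph{hypergraph on $Q$} is a triple $H=(V,E,w)$, where $V$ is a finite set
containing the terminals, $E$ is a family of subsets of $V$ called edges, and
each edge $e$ has a real weight $w_e>0$. The \emph{rank} of $H$ is the largest
size of an edge, and a \emph{graph} is a hypergraph of rank at most two. A set
$X\subseteq V$ \emph{cuts} $e$ if $e$ meets both $X$ and $V\setminus X$. We
write $\kappa_H(X)$ for the total weight of the edges cut by $X$. For
$S\subseteq Q$, an \emph{$S$-cut} is a set $X\subseteq V$ whose set of
terminals is $S$. We say that $H$ \emph{represents} the function
\begin{equation}\label{mincut}
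f_H(S)=\min\{\kappa_H(X): X \mbox{ is an $S$-cut}\},\qquad S\subseteq Q.
\end{equation}
Allowing several vertices for each terminal would change nothing, since these
vertices may be identified without increasing the rank.

Let $\cC_n^k$ be the set of functions represented by hypergraphs of rank at most
$k$ on $[n]=\{1,\ldots,n\}$. Then $\cC_n^2$ is the holographic entropy cone of
\cite{BNOSSW}, and $\cC_n=\bigcup_k\cC_n^k$ is the \emph{hypergraph entropy
cone}. Walter and Witteveen \cite{WW} proved that every element of $\cC_n$ is a
limit of multiples of entropy vectors of stabilizer states. The converse holds
for $n\leq 4$, see \cite{BCHS}, but not in general \cite{Gap}.
Question~\ref{Q} asks for the number
$$
k(n)=\min\{k:\cC_n^k=\cC_n\}.
$$
It is finite, because the number of vertices can always be reduced to
$2^{2^n}$, see \cite{BNOSSW,BCHS} and Lemma~\ref{closed}.

An edge with $k$ vertices models a $k$-party GHZ state, and there are only
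$n+1$ terminals. Moreover, the contraction method of \cite{BCHS} verifies an
entropy inequality one rank at a time, so a small bound on $k(n)$ would be
useful. The answer suggested in \cite{BCHS} is the following.

\begin{conjecture}\label{con}
For all $n$ we have $\cC_n=\cC_n^{n+1}$. Equivalently, a linear inequality for
$n$ parties that holds for hypergraphs of rank at most $n+1$ holds for all
hypergraphs.
\end{conjecture}

In Section~\ref{upper} we prove an upper bound on $k(n)$. In
Section~\ref{probe} we show that three extra parties can be used to locate a
hyperedge in an unknown representation. In Section~\ref{counter} we use this to
disprove Conjecture~\ref{con} for all $n\geq 19$. In Section~\ref{sharp} we
refine the counterexample so that it matches the upper bound up to a constant
factor. Thus the answer to Question~\ref{Q} is that there is a constant
$\gamma>0$ such that
\begin{equation}\label{answer}
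\gamma\binom{n}{\lfloor n/2\rfloor}\leq k(n)\leq
2\binom{n}{\lfloor n/2\rfloor}\qquad\mbox{for all } n\geq 1.
\end{equation}
We know of no earlier lower bound that exceeds $n+1$. A network with the same
terminal cut values as a given one is also called a mimicking network
\cite{HKNR}, so \eqref{answer} determines the rank needed for mimicking networks
of hypergraphs as well.

\section{Reducing the rank}\label{upper}

We first recall some standard properties of minimum cuts. The function
$\kappa=\kappa_H$ is invariant under complementation, and it is submodular, as
one checks edge by edge. Hence
\begin{align}
\kappa(X)+\kappa(Y)&\geq\kappa(X\cap Y)+\kappa(X\cup Y),\label{sub}\\
\kappa(X)+\kappa(Y)&\geq\kappa(X\setminus Y)+\kappa(Y\setminus X).\label{posi}
\end{align}
Call two sets $S,T\subseteq Q$ a \emph{modular pair} if
$f_H(S)+f_H(T)=f_H(S\cap T)+f_H(S\cup T)$.

\begin{lemma}\label{wedge}
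For each $S\subseteq Q$ there is a minimum $S$-cut $W(S)=W_H(S)$ that is
contained in all other minimum $S$-cuts. Moreover,
\begin{enumerate}
\item if $S\subseteq T$, then $W(S)\subseteq W(T)$;
\item if $S\cap T=\emptyset$, then $W(S)\cap W(T)=\emptyset$;
\item if $S,T$ is a modular pair, then $W(S\cup T)=W(S)\cup W(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a minimum $S$-cut and $Y$ a minimum $T$-cut. If $S,T$ is a modular
pair, then \eqref{sub} shows that $X\cap Y$ is a minimum $(S\cap T)$-cut and
that $X\cup Y$ is a minimum $(S\cup T)$-cut. The case $S=T$ gives the existence
of $W(S)$, and the case $S\subseteq T$ gives (1). The general case gives
$W(S\cup T)\subseteq W(S)\cup W(T)$, and (3) follows from this and (1). If $S$
and $T$ are disjoint, then $W(S)\setminus W(T)$ is a minimum $S$-cut by
\eqref{posi}, which proves (2).
\end{proof}

The next lemma shows that the two forms of Conjecture~\ref{con} are equivalent.
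Its proof is the vertex reduction of \cite{BNOSSW,BCHS}.

\begin{lemma}\label{closed}
The set $\cC_n^k$ is a closed convex cone.
\end{lemma}

\begin{proof}
Scaling the weights scales $f_H$, and gluing two hypergraphs along their
terminals adds the functions that they represent. Given $H$, identify two
vertices whenever they lie in the same sets $W(S)$, and discard edges with only
one vertex. Distinct terminals remain distinct. Every cut of the quotient lifts
to a cut of the same weight, and the cuts $W(S)$ descend, so the quotient
represents $f_H$. It has at most $2^{2^n}$ vertices. Each of its edges is cut by
some $W(S)$, and therefore has weight at most $\max_S f_H(S)$. Closedness
follows by compactness.
\end{proof}

\begin{theorem}\label{decrease}
Every function in $\cC_n$ is represented by a hypergraph of rank at most
$2\binom{n}{\lfloor n/2\rfloor}$.
\end{theorem}

\begin{proof}
Let $H=(V,E,w)$ be a hypergraph on $[n]$, and consider the Lov\'asz extension
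\cite{Lo} of $\kappa_H$,
$$
\widehat\kappa_H(x)=\sum_{e\in E}w_e\max_{u,v\in e}(x_u-x_v)
=\int_{\RR}\kappa_H(\{v:x_v>\theta\})\,d\theta,\qquad x\in\RR^V.
$$
Let $\cK$ be a chain of $r$ subsets of $[n]$. Let $\Omega_\cK$ be the set of all
$x\in[0,r]^V$ such that $x_t=|\{S\in\cK:t\in S\}|$ for each terminal $t$. Then
\begin{equation}\label{chain}
\min_{x\in\Omega_\cK}\widehat\kappa_H(x)=\sum_{S\in\cK}f_H(S).
\end{equation}
Indeed, if $x\in\Omega_\cK$ and $j-1<\theta<j$, then $\{v:x_v>\theta\}$ is an
$S$-cut for the $j$th largest member $S$ of $\cK$. By Lemma~\ref{wedge}(1),
equality is attained at the sum of the indicator vectors of the sets $W(S)$,
$S\in\cK$.

By \eqref{chain} and the minimax theorem, there are probability distributions
$\mu_{e,\cK}$ on $e\times e$, one for each edge $e$, such that
\begin{equation}\label{dual}
\sum_{e\in E}w_e\,\EE_{(u,v)\sim\mu_{e,\cK}}(x_u-x_v)\geq\sum_{S\in\cK}f_H(S)
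\qquad\mbox{for all }x\in\Omega_\cK.
\end{equation}

The subsets of $[n]$ can be partitioned into $N=\binom{n}{\lfloor n/2\rfloor}$
chains, see \cite{BTK}. Given an edge $e$, draw a pair from $\mu_{e,\cK}$
independently for each of these chains, and let $e^*\subseteq e$ be the set of
all vertices drawn. Then $|e^*|\leq 2N$. Define $H^*$ by replacing each edge $e$
with all possible values of $e^*$, each weighted by $w_e$ times its probability.

A set that cuts $e^*$ also cuts $e$, so $f_{H^*}\leq f_H$. On the other hand,
for each chain $\cK$ of the partition, $\widehat\kappa_{H^*}(x)$ is at least the
left-hand side of \eqref{dual}. Applying \eqref{chain} to $H^*$ gives
$\sum_{S\in\cK}f_{H^*}(S)\geq\sum_{S\in\cK}f_H(S)$. Hence $f_{H^*}=f_H$.
\end{proof}

\section{Locating a hyperedge}\label{probe}

Let $H$ be a hypergraph on $Q$ and let $\cU$ be a family of subsets of $Q$. A
set $Z$ of vertices \emph{detects $\cU$ in $H$} if, for all $S\subseteq Q$,
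$$
Z\cap W_H(S)\neq\emptyset\quad\mbox{ if and only if }\quad S\in\cU.
$$
We will reduce lower bounds on the rank to lower bounds on the size of such sets.

Let $G$ be a graph on $Q$ with integer weights, and let $P$ be a nonempty set of
non-terminal vertices, each of which is adjacent to $o$. Define $G_P$ to be the
hypergraph obtained from $G$ by adding three new parties $a,b,c$ and the single
edge $P\cup\{a,b,c\}$, with weight one.

\begin{proposition}\label{locate}
Let $\cU$ be the family that $P$ detects in $G$. Suppose that $f_{G_P}$ is
represented by a hypergraph of rank at most $k$. Then $f_G$ is represented by a
hypergraph in which $\cU$ is detected by a set of at most $k-3$ vertices.
\end{proposition}

\begin{proof}
Write $f=f_{G_P}$ and $g=f_G$. Then $f(A)=1$ for every nonempty
$A\subseteq\{a,b,c\}$, and for $S\subseteq Q$ we have
\begin{equation}\label{values}
f(S\cup\{a\})=g(S)+1,\qquad
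f(S)=\begin{cases}g(S)+1&\mbox{if }S\in\cU,\\ g(S)&\mbox{if }S\notin\cU.\end{cases}
\end{equation}
For the case $S\in\cU$, note that every minimum $S$-cut of $G$ meets $P$, while
all other $S$-cuts of $G$ have weight at least $g(S)+1$.

Let $H=(V,E,w)$ have rank at most $k$ and represent $f$. We begin with the
cut-and-paste argument for the monogamy of mutual information \cite{HHM},
keeping track of the edges for which it fails. Let
$$
X_1=W_H(\{b,c\}),\quad X_2=W_H(\{a,c\}),\quad X_3=W_H(\{a,b\}).
$$
The \emph{type} of a vertex is the vector in $\{0,1\}^3$ that records which of
these sets it belongs to. Let $V_o,V_a,V_b,V_c$ be the sets of vertices of types
$000$, $011$, $101$, $110$, respectively. Then $V_a$ is an $\{a\}$-cut,
similarly for $b$ and $c$, and $V\setminus V_o$ is an $\{a,b,c\}$-cut. Thus each
of the four sets cuts edges of total weight at least one.

An edge that is cut by one of the four sets is cut by some $X_i$. An edge that
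meets two of them is cut by at least two of the $X_i$, and an edge that meets
three or four of them is cut by all the $X_i$. Let $E_0$ be the set of edges
that meet all four sets, and let $w(E_0)$ be their total weight. It follows that
$$
4\leq\kappa_H(V_o)+\kappa_H(V_a)+\kappa_H(V_b)+\kappa_H(V_c)
\leq\sum_{i=1}^3\kappa_H(X_i)+w(E_0)=3+w(E_0).
$$
Each $X_i$ cuts all the edges in $E_0$, and $\kappa_H(X_i)=1$. Hence
$w(E_0)=1$, and every edge outside $E_0$ consists of vertices of a single type.

Let $H_o$ be the hypergraph on $Q$ with vertex set $V_o$ whose edges are the
edges of $H$ contained in $V_o$. For $Y\subseteq V_o$, let $\nu(Y)$ be the total
weight of the edges in $E_0$ that meet $Y$. We claim that for all $S\subseteq Q$,
\begin{equation}\label{split}
f(S\cup\{a\})=f_{H_o}(S)+1,\qquad
f(S)=\min_Y\big(\kappa_{H_o}(Y)+\nu(Y)\big),
\end{equation}
where $Y$ ranges over the $S$-cuts of $H_o$. The cuts $Y\cup V_a$ and $Y$ of $H$
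show that the left-hand sides are at most the right-hand sides.

For the converse, let $X\subseteq V$ with $b\notin X$. Let $w_{\rm in}$ and
$w_{\rm out}$ be the total weights of the edges of $E_0$ that are contained in
$X$ and disjoint from $X$, respectively. Let $\alpha$ and $\beta$ be the total
weights of the edges cut by $X$ that are contained in $V_a$ and in $V_b$,
respectively. Then
\begin{equation}\label{parts}
\kappa_H(X)\geq\kappa_{H_o}(X\cap V_o)+\alpha+\beta+1-w_{\rm in}-w_{\rm out}.
\end{equation}
The set $V_b\setminus X$ is a $\{b\}$-cut of weight at most
$\beta+1-w_{\rm in}$, so $\beta\geq w_{\rm in}$. Since
$1-w_{\rm out}\geq\nu(X\cap V_o)$, the second identity in \eqref{split} follows
from \eqref{parts}. If in addition $a\in X$, then $V_a\cap X$ is an $\{a\}$-cut
of weight at most $\alpha+1-w_{\rm out}$, so $\alpha\geq w_{\rm out}$. This
gives the first identity.

Comparing \eqref{values} and \eqref{split} we see that $H_o$ represents $g$. If
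$S\notin\cU$, then $\nu$ vanishes on some minimum $S$-cut of $H_o$, so
$W_{H_o}(S)$ meets no edge of $E_0$. If $S\in\cU$, then $\nu(W_{H_o}(S))=1$, so
$W_{H_o}(S)$ meets every edge of $E_0$. Hence for any $e\in E_0$, the set
$e\cap V_o$ detects $\cU$ in $H_o$. It has at most $k-3$ elements, because $e$
also meets $V_a$, $V_b$ and $V_c$.
\end{proof}

\section{Counterexamples from majority formulas}\label{counter}

We now construct a function $f_G$ and a family $\cU$ for which no
representation has a small detecting set.

A \emph{formula} over a set $Q$ is a finite rooted tree in which each leaf is
labeled by an element of $Q\cup\{o\}$, and each other vertex, called a
\emph{gate}, has three children. The \emph{value} of a vertex at $S\subseteq Q$
is defined recursively. A leaf has value $1$ if its label is in $S$, and value
$0$ otherwise. A gate takes the majority value of its children. The value of the
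root of a formula $\varphi$ is written $\varphi(S)$. All values are monotone in
$S$. Since $o$ always has value $0$, the formula
$\varphi\wedge\psi:=\maj(\varphi,\psi,o)$ computes the conjunction of $\varphi$
and $\psi$.

A family of nonempty sets is \emph{intersecting} if no two of its members are
disjoint. The next lemma is a form of the classical fact that the majority
function generates all monotone self-dual Boolean functions, see \cite{Post}.

\begin{lemma}\label{post}
If $\cF$ is an intersecting family of subsets of $Q$, then there is a formula
$\varphi$ over $Q$ such that $\varphi(S)=1$ if and only if $S$ contains a member
of $\cF$.
\end{lemma}

\begin{proof}
Let $h(S)$ be the desired value at $S\subseteq Q$, and set
$h(S\cup\{o\})=1-h(Q\setminus S)$. This defines a self-dual Boolean function of
the variables in $Q\cup\{o\}$, which is monotone because $\cF$ is intersecting.
A monotone self-dual function of at most two variables equals one of the
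variables. If there are at least three variables, then
$$
h(x,y,z,\ldots)=\maj\big(h(x,x,z,\ldots),\,h(x,y,y,\ldots),\,h(z,y,z,\ldots)\big).
$$
Indeed, unless $x=y=z$, one of the three substitutions raises the argument, one
lowers it and one leaves it fixed. The three functions on the right are monotone
and self-dual and have fewer variables, so the lemma follows by induction.
\end{proof}

We call such a $\varphi$ a \emph{formula for $\cF$}. The \emph{graph} of a
finite collection of formulas over $Q$ is obtained from their disjoint union by
identifying each leaf with the terminal that labels it. Roots have depth one,
and the three edges from a gate of depth $d$ to its children are given weight
$d$.

\begin{lemma}\label{evaluate}
In the graph of a collection of formulas, the unique minimum $S$-cut consists of
$S$ and the gates that have value $1$ at $S$.
\end{lemma}

\begin{proof}
In any other $S$-cut, choose a misplaced gate of maximal depth $d$ and move it
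to the other side. Its children are correctly placed, so this saves at least $d$
on the edges to its children. It costs at most $d-1$ on the edge to its parent.
\end{proof}

Let $M$ and $J$ be disjoint finite sets. We call the elements of $J$
\emph{switches}. Suppose that we are given a formula $\varphi_R$ over $M\cup J$
for each $R$ in a nonempty finite index set $\cR$. For $A\subseteq M$ and
$I\subseteq J$ let
$$
\cO(A,I)=\{R\in\cR:\varphi_R(A\cup I)=1\},
$$
and assume that
\begin{equation}\label{off}
\cO(A,\emptyset)=\emptyset\qquad\mbox{for all }A\subseteq M.
\end{equation}
Take two copies $J'$ and $J''$ of $J$, and let $Q=M\cup J'\cup J''$. Primes will
also denote the corresponding copies of subsets of $J$ and of the formulas
$\varphi_R$. Put
$$
[A,I]=A\cup I'\cup I''.
$$
Let $G$ be the graph of the formulas $\varphi_R'\wedge\varphi_R''$, $R\in\cR$,
and let $P$ be the set of their roots. By Lemma~\ref{evaluate}, the family
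detected by $P$ in $G$ is
$$
\cU=\{A\cup I_1'\cup I_2'':\cO(A,I_1)\cap\cO(A,I_2)\neq\emptyset\}.
$$

Now let $H$ be \emph{any} hypergraph that represents $g=f_G$, and suppose that
$Z$ detects $\cU$ in $H$. We say that $z\in Z$ \emph{sees} $S$ if $z\in W_H(S)$.
By Lemma~\ref{wedge}, a vertex that sees a set sees all its supersets, and no
vertex sees two disjoint sets. The next lemma gives two ways of passing to a
subset. Call a vertex of $\varphi_R$ \emph{pure} if no leaf of the subtree
rooted at it is labeled by a switch.

\begin{lemma}\label{moves}
Suppose that $z\in Z$ sees $[A,I]$.
\begin{enumerate}
\item If $I_0\subseteq I$ and $\cO(A,I_0)=\cO(A,I)$, then $z$ sees $[A,I_0]$.
\item Let $A_0\subseteq A$. Suppose that in all the formulas $\varphi_R$, each
pure vertex whose values at $A$ and $A_0$ differ has a parent that is pure or
has value $0$ at $A\cup I$. Then $z$ sees $[A_0,I]$.
\end{enumerate}
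\end{lemma}

\begin{proof}
Both parts rest on the following observation. Suppose that $z$ sees $T$, that
$D\subseteq S\subseteq T$ with $S\notin\cU$, and that
\begin{equation}\label{increment}
g(T)-g(T\setminus D)=g(S)-g(S\setminus D).
\end{equation}
Then $S,T\setminus D$ is a modular pair, so
$W_H(T)=W_H(S)\cup W_H(T\setminus D)$ by Lemma~\ref{wedge}. Since $z$ does not
see $S$, it sees $T\setminus D$.

(1) By Lemma~\ref{evaluate}, the number $g(S)$ is the total weight of the edges
of $G$ whose ends have different values at $S$. Hence there is a function $q$
such that
$$
g(A\cup I_1'\cup I_2'')=q(A,I_1)+q(A,I_2)+|\cO(A,I_1)\cup\cO(A,I_2)|,
$$
where the last term comes from the edges at the roots. By hypothesis,
$$
g(A\cup I'\cup K'')-g(A\cup I_0'\cup K'')
$$
is therefore independent of $K\subseteq J$. This gives \eqref{increment} with
$T=[A,I]$, $S=A\cup I'$ and $D=I'\setminus I_0'$, and $S\notin\cU$ by
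\eqref{off}. Thus $z$ sees $A\cup I_0'\cup I''$. The same argument for the other
copy, with $T=A\cup I_0'\cup I''$, $S=A\cup I''$ and $D=I''\setminus I_0''$,
shows that $z$ sees $[A,I_0]$.

(2) Call a pure vertex \emph{moving} if its values at $A$ and $A_0$ differ. The
root of $\varphi_R$ is not moving, by \eqref{off}. Let $K\in\{\emptyset,I\}$. By
hypothesis and monotonicity, a non-pure gate with a moving child has value $0$
at both $[A,K]$ and $[A_0,K]$. By induction from the leaves, only the moving
vertices change their values when $[A,K]$ is replaced by $[A_0,K]$. Every
neighbor of a moving vertex in its formula is either pure or has value $0$
throughout. Hence $g([A,K])-g([A_0,K])$ is the same for both choices of $K$.
This gives \eqref{increment} with $T=[A,I]$, $S=A$ and $D=A\setminus A_0$, and
again $S\notin\cU$ by \eqref{off}.
\end{proof}

We can now disprove Conjecture~\ref{con}.

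\begin{theorem}\label{first}
Let $m,\ell,n$ be positive integers with $m\leq\binom{2\ell-1}{\ell-1}$ and
$n\geq m+2\ell+7$. Then
$$
\cC_n^{k-1}\neq\cC_n^k\qquad\mbox{whenever }\quad
4\leq k\leq\binom{m}{\lfloor m/2\rfloor}+3.
$$
\end{theorem}

\begin{proof}
We may assume that $n=m+2\ell+7$. Indeed, further parties may be added as
isolated vertices, and in any representation they may be identified with $o$.

Let $M=L\cup B$ be a disjoint union with $|L|=m$ and $|B|=2\ell$, and let
$J=\{x,y\}$. Choose distinct $\ell$-element sets $Y_t\subseteq B$, $t\in L$,
that all contain a fixed element of $B$. Then the $2m$ sets $Y_t$ and
$B\setminus Y_t$ are distinct and have the same size, and $Y_t$ meets
$B\setminus Y_u$ whenever $t\neq u$.

Let $\cR$ be any family of $k-3$ subsets of $L$ of size $\lfloor m/2\rfloor$.
Let $\xi$ be a new variable. For $R=\{t_1,\ldots,t_r\}\in\cR$, the sets
$$
\{\xi,x,y\},\qquad \{x\}\cup Y_t\quad(t\in R),\qquad
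\{y\}\cup(B\setminus Y_t)\quad(t\in L\setminus R)
$$
form an intersecting family. Define $\varphi_R$ by taking a formula for this
family and replacing each leaf labeled $\xi$ with the formula
\begin{equation}\label{andchain}
(\cdots(((x\wedge y)\wedge t_1)\wedge t_2)\cdots)\wedge t_r.
\end{equation}
Every member of the family contains a switch, so \eqref{off} holds. Let $G$, $P$
and $\cU$ be as above. The hypergraph $G_P$ has $m+2\ell+4+3=n$ parties and rank
$k$. By Proposition~\ref{locate}, it suffices to prove that $|Z|\geq|\cR|$
whenever $Z$ detects $\cU$ in a hypergraph representing $f_G$.

For each $R\in\cR$ we have $[R,J]\in\cU$, so some $z_R\in Z$ sees $[R,J]$. Let
$t\in R$. Then $z_R$ sees the superset $[R\cup Y_t,J]$. The only member of $\cR$
contained in $R$ is $R$ itself, and therefore
$$
\cO(R\cup Y_t,J)=\{\widetilde R\in\cR:t\in\widetilde R\}=\cO(R\cup Y_t,\{x\}).
$$
By Lemma~\ref{moves}(1), $z_R$ sees $[R\cup Y_t,\{x\}]$. Elements of $L$ occur
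only in the subformulas \eqref{andchain}, whose gates are all non-pure and have
value $0$ unless both switches are present. Thus Lemma~\ref{moves}(2) applies,
and $z_R$ sees $[Y_t,\{x\}]$. In the same way, if $t\in L\setminus R$, then
$z_R$ sees $[B\setminus Y_t,\{y\}]$.

If $R$ and $\widetilde R$ are distinct members of $\cR$, choose
$t\in R\setminus\widetilde R$. The sets $[Y_t,\{x\}]$ and
$[B\setminus Y_t,\{y\}]$ are disjoint, so $z_R\neq z_{\widetilde R}$.
\end{proof}

For example, $m=6$ and $\ell=3$ give a function of $19$ parties that needs an
edge with $23$ vertices.

\begin{corollary}\label{nineteen}
Conjecture~\ref{con} fails for every $n\geq 19$.
\end{corollary}

\begin{proof}
Let $\ell=\lfloor(n-7)/4\rfloor\geq3$ and $m=n-7-2\ell$. Then
$6\leq2\ell\leq m\leq2\ell+3\leq\binom{2\ell-1}{\ell-1}$, and Theorem~\ref{first}
gives $k(n)\geq\binom{m}{\lfloor m/2\rfloor}+3>2m+8\geq n+1$.
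\end{proof}

\section{The order of growth of the rank}\label{sharp}

Theorems~\ref{decrease} and \ref{first} already show that
$k(n)=2^{n-O(\log n)}$. The gap between them is caused by the set $B$, which
uses up about $\log_2 n$ parties. To close the gap we split the ground set of
$\cR$ into two halves, and let each half hold the sets $Y_t$ for the other.

\begin{theorem}\label{main}
There is a constant $\gamma>0$ such that
$$
\cC_n^{k-1}\neq\cC_n^k\qquad\mbox{whenever }\quad
4\leq k\leq\gamma\binom{n}{\lfloor n/2\rfloor}.
$$
For each such $k$ there is a linear inequality for $n$ parties that holds for
all hypergraphs of rank less than $k$ and fails for a hypergraph of rank $k$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{closed}. By decreasing
$\gamma$, we may assume that $n$ is large. Let $m=\lfloor(n-55)/2\rfloor$, and
let $\ell$ be the least positive integer with $\binom{2\ell-1}{\ell-1}\geq m$.
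Then $\ell=O(\log m)$, so $2\ell\leq m$.

Let $M=M_1\cup M_2$ be a disjoint union with $|M_1|=|M_2|=m$. For $i=1,2$ choose
a set $B_i\subseteq M_{3-i}$ of size $2\ell$, and distinct $\ell$-element sets
$Y_t\subseteq B_i$, $t\in M_i$, that all contain a fixed element of $B_i$. Let
$\cR$ be a family of $k-3$ sets $R\subseteq M$ such that
\begin{equation}\label{address}
|R|=m,\qquad \ell\leq|R\cap M_1|\leq m-\ell,
\end{equation}
and such that all the numbers $|R\cap M_1|$ have the same parity. There are
$(1-o(1))\binom{2m}{m}$ sets satisfying \eqref{address}, and at least half of
them have a common parity. Hence $\cR$ exists for all $k$ in the stated range,
provided that $\gamma$ is small enough. Write $R_i=R\cap M_i$.

Next we define the switches. There are seven \emph{modes}, namely $0$, $1$, $2$,
$1^+$, $1^-$, $2^+$ and $2^-$. We call the modes $i^+$ and $i^-$
\emph{opposite}. Let $J$ consist of the $7$ singletons and the $19$ unordered
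pairs of non-opposite modes, and let $J_\mu$ be the set of elements of $J$ that
contain the mode $\mu$. Then $J_\mu$ and $J_\lambda$ are disjoint precisely when
$\mu$ and $\lambda$ are opposite, and $J_\mu\cup J_\lambda$ contains the set of
no third mode. Let $\chi_\mu$ be a formula for the family $\{J_\mu\}$.

For $R\in\cR$ let $\pi_{R,0},\pi_{R,1},\pi_{R,2}$ be formulas over $M$ such that
\begin{align*}
\pi_{R,0}(A)=1&\iff R\subseteq A,\\
\pi_{R,i}(A)=1&\iff R_i\subseteq A\ \mbox{ and }\ |A\cap M_{3-i}|\geq|R_{3-i}|
\qquad(i=1,2).
\end{align*}
They exist by Lemma~\ref{post}, since $R_1$ and $R_2$ are nonempty. Let
$\xi_0,\xi_1,\xi_2$ be new variables. The sets
\begin{gather*}
J_\mu\cup\{\xi_\mu\}\quad(\mu=0,1,2),\\
J_{i^+}\cup Y_t\quad(t\in R_i),\qquad
J_{i^-}\cup(B_i\setminus Y_t)\quad(t\in M_i\setminus R_i),\qquad i=1,2,
\end{gather*}
form an intersecting family. Define $\varphi_R$ by taking a formula for this
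family and making the following simultaneous substitutions at its leaves:
\begin{equation}\label{guards}
\xi_\mu\mapsto\pi_{R,\mu}\wedge\chi_\mu,\qquad
u\mapsto\maj(u,\chi_{i^+},\chi_{i^-})\quad(u\in B_i).
\end{equation}
Then \eqref{off} holds. A pure vertex of non-constant value can have a non-pure
parent only if that parent is the root of one of the formulas inserted in
\eqref{guards}. We call these roots \emph{guards}. The hypothesis of
Lemma~\ref{moves}(2) need only be checked at the guards.

Put $\cO_\mu(A)=\cO(A,J_\mu)$. Then
\begin{align*}
\cO_\mu(A)&=\{R\in\cR:\pi_{R,\mu}(A)=1\}\qquad(\mu=0,1,2),\\
\cO_{i^+}(A)&=\{R\in\cR:Y_t\subseteq A\mbox{ for some }t\in R_i\},\\
\cO_{i^-}(A)&=\{R\in\cR:B_i\setminus Y_t\subseteq A\mbox{ for some }
t\in M_i\setminus R_i\},
\end{align*}
and $\cO(A,J_\mu\cup J_\lambda)=\cO_\mu(A)\cup\cO_\lambda(A)$ if $\mu$ and
$\lambda$ are not opposite.

Let $G$, $P$ and $\cU$ be obtained from these formulas as in
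Section~\ref{counter}. The hypergraph $G_P$ has $2m+52+3\leq n$ parties and rank
$k$. As in the proof of Theorem~\ref{first}, it suffices to show that
$|Z|\geq|\cR|$ whenever $Z$ detects $\cU$ in a hypergraph representing $f_G$. By
passing to the superset $[A,J_\mu\cup J_\lambda]$ and applying
Lemma~\ref{moves}(1), we obtain a rule for changing the mode.
\begin{itemize}
\item[(C):] If $z\in Z$ sees $[A,J_\mu]$, the modes $\mu$ and $\lambda$ are not
opposite, and $\cO_\mu(A)\subseteq\cO_\lambda(A)$, then $z$ sees
$[A,J_\lambda]$.
\end{itemize}

For each $R\in\cR$ we have $[R,J_0]\in\cU$, so some $z_R\in Z$ sees $[R,J_0]$.
Fix $i\in\{1,2\}$ and let $j=3-i$. Since $\cO_0(R)=\{R\}\subseteq\cO_i(R)$, the
vertex $z_R$ sees $[R,J_i]$ by (C). We claim that it sees $[R_i\cup F,J_i]$ for
every $F\subseteq M_j$ with $|F|=|R_j|$.

To prove the claim we first note that if $F\subseteq M_j$ has size $|R_j|$ or
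$|R_j|+1$, then
\begin{equation}\label{level}
\cO_i(R_i\cup F)=\{\widetilde R\in\cR:\widetilde R_i=R_i\}.
\end{equation}
Indeed, if $\widetilde R$ belongs to the left-hand side, then
$\widetilde R_i\subseteq R_i$ and $|\widetilde R_j|\leq|R_j|+1$. The parity
condition gives $|\widetilde R_j|\leq|R_j|$, and since $|\widetilde R|=|R|$ we
get $\widetilde R_i=R_i$. The other inclusion is clear.

Suppose now that $z_R$ sees $[R_i\cup F,J_i]$, where $|F|=|R_j|$. We may add any
element of $M_j\setminus F$ to $F$, since $z_R$ sees all supersets. By
Lemma~\ref{moves}(2) we may then delete any element of the enlarged set $F$. For
this deletion changes none of the values of the formulas
$\pi_{\widetilde R,i}$, by \eqref{level}, and all guards other than their
parents have value $0$ when the set of switches is $J_i$. Any two subsets of
$M_j$ of the same size are connected by such exchanges, so the claim follows.

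Let $t\in M_i$. Put $(Y,\lambda)=(Y_t,i^+)$ if $t\in R$, and
$(Y,\lambda)=(B_i\setminus Y_t,i^-)$ otherwise. By \eqref{address} we have
$\ell\leq|R_j|\leq m-\ell$, so there is a set $F\subseteq M_j$ with $|F|=|R_j|$
and $F\cap B_i=Y$. By \eqref{level},
$\cO_i(R_i\cup F)\subseteq\cO_\lambda(R_i\cup F)$. Hence $z_R$ sees
$[R_i\cup F,J_\lambda]$, by the claim and (C). When the set of switches is
$J_\lambda$, all guards have value $0$ except possibly those of the elements of
$B_i$, and the sets $R_i\cup F$ and $Y$ agree on $B_i$. By
Lemma~\ref{moves}(2), $z_R$ sees $[Y,J_\lambda]$.

Finally, let $R$ and $\widetilde R$ be distinct members of $\cR$, and choose
$t\in R\setminus\widetilde R$, say $t\in M_i$. Then $z_R$ sees $[Y_t,J_{i^+}]$
and $z_{\widetilde R}$ sees $[B_i\setminus Y_t,J_{i^-}]$. These sets are
disjoint, so $z_R\neq z_{\widetilde R}$.
\end{proof}

Theorems~\ref{decrease} and \ref{main} prove \eqref{answer}, after a further
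decrease of $\gamma$. We have not tried to optimize this constant, and we do not
know the least $n$ for which Conjecture~\ref{con} fails.

\end{document}
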